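\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{\mathop{\mathbb{E}}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Decode}{\textsf{Decode}}
\newcommand{\Chk}{\textsf{Check}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Quantum Worst-Case to Average-Case Reductions\\ in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give uniform quantum worst-case to average-case reductions for polynomial maps $Q:\F_2^n\to\F_2^n$ of every constant degree. Such reductions were known only in degrees one and two. Given a time-$T$ algorithm that computes a map of degree $D\ge2$ on an $\alpha$-fraction of the inputs, we compute the map on every input in time $\Ot\big(T_\alpha+n^D+\sqrt{T_\alpha\, n^{D+1/2}}\big)$, where $T_\alpha=T/\sqrt\alpha$. This improves on the known bound already for quadratic maps, and the first two terms are necessary for any nontrivial black-box reduction.
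\end{abstract}

\section{Introduction}

Low-degree polynomials are the basic example of functions that are as hard on average as in the worst case \cite{BF,Lipton}: an algorithm that is right on almost all inputs can be corrected everywhere by interpolation. Over a small field, this argument fails for an algorithm that is right on only $1\%$ of the inputs. All of its good inputs may satisfy a low-degree equation, and then they do not determine the polynomial.

To make progress in this regime, one lets the reduction read the polynomial. Let $Q:\F_2^n\to\F_2^n$ be a map of degree at most $D$, with \emph{rows}
$$Q_i(x)=\sum_{S\subseteq[n],\,|S|\le D}Q_{i,S}\prod_{a\in S}x_a\qquad(i\in[n]).$$
A \emph{query} is a quantum query to the coefficients $Q_{i,S}$. Direct evaluation takes time $\Ot(n^{D+1})$. A quantum algorithm $\mathcal A$ has \emph{agreement} $\alpha$ with $Q$ if $\Pr[\mathcal A(y)=Q(y)]\ge\alpha$, over a uniform input $y$ and the measurement. The goal is to turn a fast algorithm with small agreement into a fast algorithm that works on every input. The reduction should be \emph{uniform}: it is given $\alpha$, but no advice about $Q$ or $\mathcal A$.

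Asadi, Golovnev, Gur, and Shinkar \cite{AGGS} introduced an approach to low-agreement reductions through Bogolyubov's lemma. Together with Subramanian \cite{AGGSS}, they obtained a uniform quantum reduction for all linear maps, running in time $\Ot(T+n^{3/2})$ for constant $\alpha$, where $T$ is the time of $\mathcal A$. Asadi, Hirahara, and Shimizu improved this to $\Ot(T+nT^{1/3})$. Hirahara and Shimizu gave non-uniform reductions, which extend to higher degrees, and ruled out nontrivial uniform classical reductions. (We rely on the account of these two works in \cite[Section~1]{CGGW}.) Very recently, Castro-Silva, Golovnev, Gur, and Wolf settled the quadratic case.

\begin{theorem}[{\cite[Theorem 1.2]{CGGW}}]\label{thm:CGGW}
Fix $\alpha>0$. If a uniform quantum algorithm of time $T$ has agreement $\alpha$ with a quadratic map $Q$, then a uniform quantum algorithm of time $\Ot_\alpha(T+n^{5/2})$ computes $Q$ on every input with probability at least $2/3$.
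\end{theorem}

\subsection{Reductions in every degree}

The proof of Theorem~\ref{thm:CGGW} rests on a quadratic Bogolyubov theorem and on an implicit quadratic Goldreich--Levin algorithm built from stabilizer states. These tools are particular to degree two. \emph{Do uniform reductions exist for polynomial maps of higher degree?} Our main result shows that they do, and that their overhead can be as small as that of a quantum search for one good input.

Throughout, $D$ is a constant, and $\Ot(\cdot)$ hides a power of $\log(n/\alpha)$ depending on $D$. Time means the number of one-qubit, two-qubit and oracle gates. We assume $T\ge n$, the length of the output.

\begin{theorem}[Reductions in every degree]\label{thm:main}
Let $Q:\F_2^n\to\F_2^n$ have degree at most $D$, where $D\geq 2$. Let $\mathcal A$ be a quantum algorithm of time $T$ that has agreement $\alpha$ with $Q$, and put $T_\alpha=T/\sqrt\alpha$. There is a uniform quantum reduction that uses $\mathcal A$ as a black box, runs in time
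$$\Ot\Big(T_\alpha+n^D+\sqrt{T_\alpha\, n^{D+1/2}}\Big),$$
and on every input $x$ outputs $Q(x)$ with probability at least $2/3$.
\end{theorem}

The running time is always $\Ot(T/\sqrt\alpha+n^{D+1/2})$, and $\alpha$ may tend to zero with $n$. For quadratic maps and constant agreement we obtain $\Ot(T+n^2+n^{5/4}\sqrt T)$. This is polynomially faster than Theorem~\ref{thm:CGGW} whenever $T\le n^{5/2-\Omega(1)}$.

\paragraph{Optimality.}
In Section~\ref{sec:lower} we show that, for $2^{-n}\le\alpha\le1/2$, a black-box reduction that pays $T$ for each call to $\mathcal A$ needs time $\Omega(n^D+\min\{T_\alpha,n^{D+1}\})$. Hence the better of Theorem~\ref{thm:main} and direct evaluation is optimal up to logarithmic factors, except possibly when $n^{D-1/2}<T_\alpha<n^{D+1/2}$. In that range it is within a factor $\Ot(n^{1/4})$ of optimal. Some third term is needed there: a reduction that makes polylogarithmically many calls must make $\widetilde\Omega(n^{D+1/2})$ queries.

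\subsection{Interpolation from dense sets}

The reduction rests on a local correction theorem. It says that a dense set determines all low-degree polynomials once a few variables are set aside, and that it does so through a few points that are easy to find.

\begin{theorem}[Interpolation from dense sets]\label{thm:interp}
Let $A\subseteq\F_2^n$ have density at least $\alpha$, and let $x\in\F_2^n$. There is an algorithm that makes $\Ot(\alpha^{-1/2})$ quantum membership queries to $A$ and, with probability at least $2/3$, outputs a set $I\subseteq[n]$ of size $O(\log(2/\alpha))$ and points $a_1,\dots,a_\ell\in A$, with $\ell=\Ot(1)$, such that
$$P(x)=P(a_1)+\dots+P(a_\ell)$$
for every polynomial $P$ of degree at most $D$ in the variables outside $I$. The set $I$ is chosen independently of $x$.
\end{theorem}

Subcubes show that the order of $|I|$ is best possible. In comparison, the quadratic Bogolyubov theorem of \cite{CGGW} uses only seven points, but it applies to the points $x$ of a variety of complexity $\mathrm{poly}(1/\alpha)$, to which the reduction must then obtain access.

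\subsection{Technical overview}

One could try to extend Theorem~\ref{thm:CGGW} by finding, in each degree, the algebraic structure of the set of good inputs. We avoid this task. We only locate a few coordinates whose removal destroys that structure, whatever it is.

\paragraph{Block sources.}
Let $Y$ be a random good input, so that its entropy is within $\log(1/\alpha)$ of the maximum. Split the coordinates into $O(\log(2/\alpha))$ parts. On one part, $Y$ is nearly uniform. Remove this part, split the rest again, and find a part that is nearly uniform given the first. Continuing in this way gives polylogarithmically many blocks, each nearly uniform given its predecessors, and a remainder $I$ of $O(\log(2/\alpha))$ coordinates. This is a block source in the spirit of Chor and Goldreich \cite{CG}. Extracting blocks from a source of high entropy is a familiar step in extractor constructions \cite{NZ}.

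A nonzero polynomial of degree $D$ is nonzero with constant probability on a block source, however many blocks there are. We replace each block by a random subspace of logarithmic dimension. This preserves the block structure and leaves a space so small that $\Ot(1)$ samples suffice for interpolation. The monomials that meet $I$ are evaluated directly, as with the sparse shifts of \cite{AGGS,AGGSS}.

\paragraph{Checking a few rows.}
Verifying one answer of $\mathcal A$ by a Grover search over the rows costs $n^{D+1/2}$ queries. This is the source of the additive terms in \cite{AGGSS,CGGW}. We instead accept an answer if it is right on a small set $R$ of rows, a filter similar to those used in direct product decoding \cite{IJKW}. An accepted answer may still be wrong. However, a row that is rarely wrong is repaired by majority vote. A row that is often wrong can be added to $R$, which lowers the acceptance probability noticeably. That probability never falls below $\alpha$, so only $\Ot(1)$ rows need to be added.

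\paragraph{Proof outline.}
It remains to find such a row when one matters. We join $0$ to $x$ by a path of $g$ steps, each changing about $n/g$ coordinates. The true change of a row along one step costs $O(n^D/g)$ queries. If the decoded value at $x$ is wrong, then the decoded change is wrong at some step and in some row, as in self-testing by consistency checks \cite{BLR}. A nested quantum search finds such a step and row with $\Ot(\sqrt{g/\alpha})$ calls to $\mathcal A$ and $\Ot(n^{D+1/2}/\sqrt g)$ queries. Optimizing $g$ gives Theorem~\ref{thm:main}.

\paragraph{Future directions.}
We do not know whether this trade-off between calls and queries is optimal for all $g$. Closing the gap would require a sharper form of Theorem~\ref{thm:lower2}. It would also be interesting to let the degree grow with $n$.

\section{Preliminaries}

We assume that $n$ is sufficiently large in terms of $D$, since otherwise $Q$ can be evaluated directly. We fix the parameters
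\begin{gather*}
\Lambda=n/\alpha,\qquad \xi=\Lambda^{-10},\qquad \varepsilon=2^{-D-3},\qquad L=\lceil8\varepsilon^{-2}\ln(2/\alpha)\rceil,\\
k_0=\lceil2L\ln n\rceil,\qquad r=\lceil30\log_2\Lambda\rceil,\qquad t=2^{D+1}\big((k_0r+1)^D+5\big).
\end{gather*}
Thus $L,k_0,r,t$ are all $\Ot(1)$.

\subsection{Polynomials and distributions}

Polynomials over $\F_2$ are multilinear. A nonzero polynomial of degree at most $e$ is nonzero on at least a $2^{-e}$-fraction of its inputs. For $B\subseteq[n]$, we write $\F_2^B$ for the space of vectors supported on $B$. For $f:\F_2^n\to\mathbb R$ and $J\subseteq[n]$, we write $f_J(y)$ for the average of $f$ over the points that agree with $y$ on $J$. Norms are taken with respect to the uniform probability measure.

\begin{definition}[Block source]
A tuple $(Z_1,\dots,Z_k)$ of random variables with values in finite $\F_2$-vector spaces is an \emph{$\eta$-block source} if, for each $j$, the tuple $(Z_1,\dots,Z_j)$ is within total variation distance $\eta$ of $(Z_1,\dots,Z_{j-1},U_j)$, where $U_j$ is uniform and independent.
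\end{definition}

\subsection{Quantum algorithms}

We view $\mathcal A$ as a unitary circuit followed by a measurement. A \emph{call} is an application of this circuit or its inverse, possibly controlled. We use the following standard facts.

\begin{lemma}[Amplitude amplification and estimation \cite{BBHT,BHMT}]\label{lem:amp}
Let $\mathcal B$ be a quantum circuit that accepts with probability $a$, and let $\theta\in(0,1]$. Each of the following procedures uses $O(\theta^{-1/2}\log\Lambda)$ applications of $\mathcal B$ and its inverse.
\begin{enumerate}[(a)]
\item \emph{Amplification} either returns nothing or returns an outcome distributed as that of $\mathcal B$ conditioned on acceptance. If $a\ge\theta$, it returns nothing with probability at most $\xi$. For any $a$, each outcome is returned with at most $O(\theta^{-1}\log\Lambda)$ times its probability under $\mathcal B$.
\item \emph{Estimation} returns $\sqrt a$ to within $\sqrt\theta$, with probability at least $1-\xi$.
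\end{enumerate}
\end{lemma}

Part (a) is obtained from $O(\log\Lambda)$ trials, each with a random number $j=O(\theta^{-1/2})$ of Grover iterations. Its last assertion follows from $\sin^2((2j+1)\vartheta)\le(2j+1)^2\sin^2\vartheta$. By deferring measurements, these procedures can be nested.

\section{Algorithmic lemmas}\label{sec:lemmas}

In this section we fix a \emph{test}: a quantum circuit that accepts the input $y\in\F_2^n$ with probability $w(y)$, where $\beta:=\Exp w\ge\alpha$. Let $Y$ be a random point with law proportional to $w$. We will often use that $\Lambda^{-2}\le\beta/\Lambda$.

\subsection{Random frames}

Let $B_1,\dots,B_k\subseteq[n]$ be disjoint and nonempty. A \emph{random frame} for these sets is the linear map
$$\phi:(\F_2^r)^k\to\F_2^n,\qquad \phi(z)=\phi_1(z_1)+\dots+\phi_k(z_k),$$
where the $\phi_j:\F_2^r\to\F_2^{B_j}$ are independent uniformly random linear maps.

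\begin{lemma}[Frames preserve averages]\label{lem:frame}
Let $J$ be the complement of $B_1\cup\dots\cup B_k$. For every $f:\F_2^n\to[0,1]$ and $x\in\F_2^n$,
$$\Exp_\phi\Big|\Exp_zf(x+\phi(z))-f_J(x)\Big|\le\Lambda^{-14}.$$
In particular, the error exceeds $\Lambda^{-2}$ with probability at most $\Lambda^{-12}$.
\end{lemma}

\begin{proof}
Expand the square of the error as an average over pairs $z,z'$. Suppose that $z_j$ and $z'_j$ are distinct and nonzero for every $j$. Then $\phi(z)$ and $\phi(z')$ are independent and uniform in $\F_2^{[n]\setminus J}$, so the term has mean zero. The other pairs form a fraction at most $3k2^{-r}\le\Lambda^{-28}$, and each contributes at most $1$. Now apply Cauchy--Schwarz and Markov's inequality.
\end{proof}

\subsection{Finding a block source}

Call an ordered partition $[n]=B_1\cup\dots\cup B_k\cup I$ \emph{good} if $(Y_{B_1},\dots,Y_{B_k})$ is an $\varepsilon$-block source.

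\begin{lemma}[Algorithmic block decomposition]\label{lem:blocks}
There is a quantum algorithm that runs the test $\Ot(\alpha^{-1/2})$ times and outputs a partition with $k\le k_0$ and $|I|<L$. The partition is good with probability at least $1-\Lambda^{-9}$.

The algorithm has $\Ot(1)$ stages. Each stage starts by fixing a classical affine map $\psi:\F_2^r\to\F_2^n$, and runs the test only at points $\psi(z)$. Apart from amplification and estimation, it uses $\Ot(n)$ gates per run.
\end{lemma}

\begin{proof}
For disjoint $J,B\subseteq[n]$, let $\tau(J,B)$ be the total variation distance between $(Y_J,Y_B)$ and $(Y_J,U)$, with $U$ uniform and independent. That is,
\begin{equation}\label{eq:tau}
\tau(J,B)=\|w_{J\cup B}-w_J\|_1/(2\beta).
\end{equation}

\begin{claim}\label{claim:estimate}
With $\Ot(1)$ stages and $\Ot(\alpha^{-1/2})$ runs, one can estimate $\tau(J,B)$ to within $\varepsilon/4$, except with probability $\Ot(\xi)$.
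\end{claim}

\begin{proof}
Put $\eta=\varepsilon/32$, $a=\sqrt{w_J}$ and $b=\sqrt{w_{J\cup B}}$. Define $h=1-\min\{a/b,1\}^2$, with $h=0$ where $b=0$. As $h$ depends only on the coordinates in $J\cup B$,
$$\Exp[wh]=\Exp[w_{J\cup B}\,h]=\Exp\max\{w_{J\cup B}-w_J,0\}=\beta\,\tau(J,B).$$
Call $y$ \emph{thin} if $b(y)<\eta\sqrt\alpha$. In the same way, $\Exp[w\one_{\rm thin}]\le\eta^2\alpha$.

Draw a frame $\phi$ for the single block $[n]$. Let $\mu$ be the law of $\phi(z)$ when $z$ has law proportional to $w(\phi(z))$. Apply Lemma~\ref{lem:frame} to $w$, $wh$ and $w\one_{\rm thin}$. Except with probability $\xi$, we have $\Exp_zw(\phi(z))\ge\alpha/2$, the mean of $h$ under $\mu$ is within $\eta$ of $\tau(J,B)$, and $\mu({\rm thin})\le\eta$. Draw $O(\eta^{-2}\log\Lambda)$ samples from $\mu$ by amplification. By Hoeffding's inequality, except with probability $\Ot(\xi)$, their average value of $h$ is within $2\eta$ of $\tau(J,B)$, and at most a $2\eta$-fraction of them are thin.

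For each sample $y$, we compute estimates $\hat a,\hat b\ge0$ of $a(y),b(y)$ to within $\eta^2\sqrt\alpha$. For $a(y)$, draw a frame $\phi'$ for the single block $[n]\setminus J$. By Lemma~\ref{lem:frame}, the square root of $\Exp_zw(y+\phi'(z))$ is within $\Lambda^{-1}\le\eta^2\sqrt\alpha/2$ of $a(y)$, except with probability $\xi$. Then apply Lemma~\ref{lem:amp}(b) with $\theta=\eta^4\alpha/4$. We treat $b(y)$ in the same way.

If $y$ is not thin, both errors are at most $\eta b(y)$, and so
$$\Big|\frac{\min\{\hat a,\hat b\}}{\hat b}-\frac{\min\{a,b\}}{b}\Big|\le\frac{|\hat b-b|}{b}+\eta\le2\eta.$$
This gives $h(y)$ to within $4\eta$. For thin $y$ the estimate is some number in $[0,1]$. The average of the estimates therefore has error at most $2\eta+2\eta+4\eta=\varepsilon/4$.
\end{proof}

The algorithm starts with $I=[n]$. While $|I|\ge L$, it splits $I$ into parts $I_1,\dots,I_L$ whose sizes differ by at most one. With $J=[n]\setminus I$, it estimates every $\tau(J,I_l)$. The part with the smallest estimate is removed from $I$ and becomes the next block.

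To analyze a step, measure entropy in nats. Each value of $Y$ has probability at most $1/(\alpha2^n)$, so $H(Y)\ge n\ln2-\ln(1/\alpha)$. Also $H(Y)\le|J|\ln2+\sum_lH(Y_{I_l}\mid Y_J)$. By Pinsker's inequality,
$$\sum_{l=1}^L2\tau(J,I_l)^2\le\sum_{l=1}^L\big(|I_l|\ln2-H(Y_{I_l}\mid Y_J)\big)\le\ln(1/\alpha).$$
Thus some part has $\tau\le\varepsilon/4$. If the estimates are accurate, the chosen part has $\tau\le3\varepsilon/4$.

Each step removes at least a $1/(2L)$-fraction of $I$ and leaves $I$ nonempty. So there are at most $k_0$ steps, and a union bound over the estimates completes the proof.
\end{proof}

\subsection{Interpolation from a block source}

The error term in the next lemma does not depend on the number of blocks.

\begin{lemma}[Block sources hit polynomials]\label{lem:hit}
If $Z$ is an $\eta$-block source and $p$ is a nonzero polynomial of degree at most $e$, then $\Pr[p(Z)=1]\ge2^{-e}-2\eta$.
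\end{lemma}

\begin{proof}
We use induction on $e$. The claim is clear for constant $p$. Otherwise, let $z_j$ be the last block on which $p$ depends, and let $d\ge1$ be the degree of $p$ in that block. Let $p'(z_1,\dots,z_{j-1})$ be a nonzero coefficient of a degree-$d$ monomial in $z_j$. Then $\deg p'\le e-d$. Whenever $p'=1$, the polynomial $p$ is a nonzero polynomial of degree $d$ in $z_j$. Replacing $Z_j$ by a uniform variable changes probabilities by at most $\eta$, so
$$\Pr[p(Z)=1]\ge2^{-d}\big(2^{d-e}-2\eta\big)-\eta\ge2^{-e}-2\eta,$$
as required.
\end{proof}

\begin{lemma}[Interpolation in a frame]\label{lem:interp}
Let $B_1,\dots,B_k,I$ be a good partition, let $\phi$ be a random frame for these $k+1$ sets, and let $x\in\F_2^n$. With probability at least $1-\xi$ over $\phi$, the function $W(z)=w(x+\phi(z))$ has the following properties.
\begin{enumerate}[(i)]
\item $|\Exp W-\beta|\le\beta/\Lambda$.
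\item Let $z^1,\dots,z^t$ be independent, with law proportional to $W$. With probability at least $0.99$, there is a set $E\subseteq[t]$ such that
\begin{equation}\label{eq:E}
p(0)=\sum_{s\in E}p(z^s_1,\dots,z^s_k)\quad\text{for all polynomials $p$ on $(\F_2^r)^k$ of degree at most $D$.}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le j\le k$, put $J_j=B_1\cup\dots\cup B_j$. Let $W_j$ be the average of $W$ over $z_{j+1},\dots,z_{k+1}$, and let $u_j(z)=w_{J_j}(x+\phi(z))$. Both depend only on $z_1,\dots,z_j$.

Fix $z_1,\dots,z_j$ and $\phi_1,\dots,\phi_j$, and apply Lemma~\ref{lem:frame} to the remaining blocks. After averaging, this gives $\Exp_\phi\|W_j-u_j\|_1\le\Lambda^{-14}$. For $j\ge1$, also apply that lemma to the function $|w_{J_j}-w_{J_{j-1}}|$, whose mean is at most $2\varepsilon\beta$ by Eq.~\eqref{eq:tau}. Except with probability $(2k+1)\Lambda^{-12}\le\xi$, we obtain
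$$\|W_j-u_j\|_1\le\beta/\Lambda\quad(0\le j\le k),\qquad\|u_j-u_{j-1}\|_1\le2\varepsilon\beta+\beta/\Lambda\quad(1\le j\le k).$$
The case $j=0$ is (i). Moreover,
$$\frac{\|W_j-W_{j-1}\|_1}{2\Exp W}\le\frac{2\varepsilon+3/\Lambda}{2(1-1/\Lambda)}\le2\varepsilon.$$
So the first $k$ components of a sample form a $2\varepsilon$-block source. By Lemma~\ref{lem:hit}, each nonzero $p$ of degree at most $D$ is nonzero at a sample with probability at least $2^{-D}-4\varepsilon=2^{-D-1}$.

There are at most $2^N$ such polynomials, where $N=(k_0r+1)^D$. The probability that one of them vanishes at all $t$ samples is at most $2^Ne^{-N-5}<0.01$. If none does, the evaluations at the samples span the dual of the space of polynomials. In particular, their span contains evaluation at $0$.
\end{proof}

A set $E$ as in Eq.~\eqref{eq:E} can be found by Gaussian elimination in time $\Ot(1)$. Let $P$ be a polynomial of degree at most $D$ in the variables outside $I$. Then $P(x+\phi(z))$ has degree at most $D$ and does not depend on $z_{k+1}$, so
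\begin{equation}\label{eq:P}
P(x)=\sum_{s\in E}P(x+\phi(z^s)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Take $w=\one_A$. Find a partition by Lemma~\ref{lem:blocks}, draw a frame for it, and sample $z^1,\dots,z^t$ by amplification with $\theta=\alpha/2$. Output $I$ and the points $x+\phi(z^s)$ for $s\in E$. Correctness follows from Lemma~\ref{lem:interp} and Eq.~\eqref{eq:P}.
\end{proof}

\section{Proof of the reduction}\label{sec:reduction}

We prove the following more precise form of Theorem~\ref{thm:main}.

\begin{theorem}[Trade-off between calls and queries]\label{thm:tradeoff}
Let $Q$ and $\mathcal A$ be as in Theorem~\ref{thm:main}, and let $g\in[n]$. There is a uniform quantum reduction that makes $\Ot(\sqrt{g/\alpha})$ calls and $\Ot(n^{D+1/2}/\sqrt g)$ further queries, runs in time
$$\Ot\big(\sqrt g\,T_\alpha+n^{D+1/2}/\sqrt g\big),$$
and on every input $x$ outputs $Q(x)$ with probability at least $2/3$.
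\end{theorem}

Theorem~\ref{thm:main} follows by taking $g=\min\{n,\lceil n^{D+1/2}/T_\alpha\rceil\}$.

\subsection{The algorithm}

For $C\subseteq[n]$, let $\partial_CQ$ be the part of $Q$ consisting of the monomials that meet $C$. Then $Q+\partial_CQ$ does not involve the variables in $C$.

Partition $[n]$ into intervals $C_1,\dots,C_g$ of size at most $\lceil n/g\rceil$. Let $x^j$ agree with $x$ on $C_1\cup\dots\cup C_j$ and vanish elsewhere. Then $x^0=0$, $x^g=x$, and
\begin{equation}\label{eq:step}
Q(x^{j-1})+Q(x^j)=\partial_{C_j}Q(x^j).
\end{equation}

For a set of rows $R\subseteq[n]$, the \emph{$R$-test} at $y$ runs $\mathcal A(y)$ and accepts if the answer agrees with $Q(y)$ in all rows of $R$. Let $w^R(y)$ be its acceptance probability, and let $\beta(R)=\Exp w^R$. A correct answer is always accepted, so $\beta(R)\ge\alpha$ for every $R$.

Given $R$, a partition $B_1,\dots,B_k,I$ and a frame $\phi$ for it, we use two subroutines.

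\paragraph{$\Decode(j)$, for $j\in[g]$.}
Apply amplification, with $\theta=\alpha/2$, to the $R$-test at $x^j+\phi(z)$ for uniform $z$. Do this $t$ times, obtaining points $y^s=x^j+\phi(z^s)$ and accepted answers $v^s\in\F_2^n$. Find $E$ as in Eq.~\eqref{eq:E}, and take $E=\emptyset$ if any of this fails. These data define the vector
\begin{equation}\label{eq:guess}
\partial_IQ(x^j)+\sum_{s\in E}\big(v^s+\partial_IQ(y^s)\big).
\end{equation}
Repeat the whole procedure $M$ times, where $M$ is odd and a sufficiently large constant times $\log\Lambda$. Let $V^j$ be the row-by-row majority of the $M$ vectors. The subroutine only stores the data; a row of $V^j$ is computed when it is needed. We set $V^0=Q(0)$.

\paragraph{$\Chk$.}
Choose $j\in[g]$ uniformly, and run $\Decode(j-1)$ and $\Decode(j)$ independently. (For $j=1$ the first run is omitted.) Keeping their data fixed, use amplification with $\theta=1/n$ to search for a row $i$ such that
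\begin{equation}\label{eq:violation}
V^{j-1}_i+V^j_i\ne\partial_{C_j}Q_i(x^j).
\end{equation}
If one is found, accept and return it.

\paragraph{The reduction.}
Start with $R=\emptyset$, and perform at most $\rho=\lceil100t\ln(2/\alpha)\rceil$ rounds of the following form.
\begin{enumerate}
\item Apply Lemma~\ref{lem:blocks} to the $R$-test, obtaining $B_1,\dots,B_k,I$.
\item Draw a fresh frame $\phi$ for this partition.
\item Apply amplification to $\Chk$ with $\theta=1/(20g)$. If it returns a row, add the row to $R$ and begin the next round.
\item Otherwise run $\Decode(g)$ afresh, output all rows of $V^g$, and halt.
\end{enumerate}

\subsection{Correctness}

We first show that an unreliable decoder is detected.

\begin{claim}\label{claim:sound}
Fix any $R$, partition and frame. If $\Pr[V^g=Q(x)]<0.9$, then Step 3 returns a row with probability at least $1-\xi$.
\end{claim}

\begin{proof}
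Let $j$ be the first index with $\Pr[V^j=Q(x^j)]<0.9$. Then $j\ge1$. With probability at least $0.09/g$, the subroutine $\Chk$ picks this $j$, the vector $V^{j-1}$ is correct, and $V^j$ is not. By Eq.~\eqref{eq:step}, some row then satisfies Eq.~\eqref{eq:violation}. So $\Chk$ accepts with probability at least $0.09(1-\xi)/g\ge1/(20g)$, and Lemma~\ref{lem:amp}(a) applies.
\end{proof}

Next we show that a returned row makes progress. Call a row $i$ \emph{heavy} for $R$ if
$$\beta(R\cup\{i\})\le\Big(1-\frac1{100t}\Big)\beta(R),$$
and \emph{light} otherwise.

\begin{claim}\label{claim:heavy}
For any $R$, a round that starts with $R$ returns a light row with probability at most $2\Lambda^{-7}$.
\end{claim}

\begin{proof}
Write $\beta=\beta(R)$ and $f_i=w^R-w^{R\cup\{i\}}$. Thus $f_i(y)$ is the probability that the answer at $y$ is accepted and is wrong in row $i$. For light $i$ we have $\Exp f_i<\beta/(100t)$.

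By Lemmas~\ref{lem:frame}, \ref{lem:blocks} and~\ref{lem:interp}, the following hold except with probability $\Lambda^{-9}+n\xi+n^2\Lambda^{-12}\le3\Lambda^{-9}$. The conclusions of Lemma~\ref{lem:interp} hold for $w^R$ at each of $x^1,\dots,x^g$, and
$$\Exp_zf_i(x^j+\phi(z))\le\frac{\beta}{100t}+\frac\beta\Lambda\qquad\text{for all $j\in[g]$ and all light $i$.}$$
Fix such a partition and frame. Each answer $v^s$ in $\Decode(j)$ is then wrong in a given light row $i$ with probability at most
$$\frac{1/(100t)+1/\Lambda}{1-1/\Lambda}\le\frac1{50t}.$$
So with probability at least $1-t\xi-0.01-0.02\ge0.9$, one repetition obtains all its samples, finds $E$, and has all $t$ answers right in row $i$. In that event, Eq.~\eqref{eq:P} for $P=Q_i+\partial_IQ_i$ shows that row $i$ of the vector~\eqref{eq:guess} equals $Q_i(x^j)$. By the Chernoff bound, $\Pr[V^j_i\ne Q_i(x^j)]\le\xi$.

A row can satisfy Eq.~\eqref{eq:violation} only if it is wrong in $V^{j-1}$ or in $V^j$. Hence $\Chk$ returns a light row with probability at most $2n\xi$. By the last assertion of Lemma~\ref{lem:amp}(a), Step 3 does so with probability $O(g\log\Lambda)\cdot2n\xi\le\Lambda^{-7}$.
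\end{proof}

If all $\rho$ rounds returned heavy rows, we would have $\beta(R)\le e^{-\rho/(100t)}\le\alpha/2$, which is impossible. By the two claims, except with probability $\rho(2\Lambda^{-7}+\xi)\le0.1$, the reduction therefore reaches Step 4 in a round where $\Pr[V^g=Q(x)]\ge0.9$. The last run of $\Decode$ is fresh, so the output is correct with probability at least $0.8$.

\subsection{Complexity}

We begin with the cost of evaluating parts of $Q$.

\begin{claim}\label{claim:cost}
Given $i$, $y$ and a list $C$, possibly in superposition, $\partial_CQ_i(y)$ can be computed in time $\Ot(|C|n^{D-1})$. Given an affine map $\psi:\F_2^\ell\to\F_2^n$ with $\ell=\Ot(1)$, the coefficients of $\partial_CQ_i\circ\psi$ can be computed within the same bound.
\end{claim}

\begin{proof}
For each $a\in C$, look up $y_a$ with $\Ot(n)$ gates. Then run through the $O(n^{D-1})$ monomials that contain $a$, and add those in which $a$ is the least element of $C$. The look-ups fit within the bound since $D\ge2$. For the second assertion, do the same with affine forms in place of bits. A product of $D$ such forms is expanded in time $\Ot(1)$.
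\end{proof}

\emph{Step 1.} At the start of each stage of Lemma~\ref{lem:blocks}, compute the polynomials $Q_i\circ\psi$ for $i\in R$. As $|R|\le\rho=\Ot(1)$, this takes time $\Ot(n^D)$, by Claim~\ref{claim:cost} with $C=[n]$. A run of the $R$-test then costs one call and $\Ot(n)$ gates, with no further queries.

\emph{Step 2.} After drawing $\phi$, tabulate the polynomials $z\mapsto Q_i(x^j+\phi(z))$ for all $i\in R$ and $0\le j\le g$. The case $j=0$ takes time $\Ot(n^D)$. The points $x^{j-1}+\phi(z)$ and $x^j+\phi(z)$ agree outside $C_j$, so consecutive polynomials differ by
$$\partial_{C_j}Q_i(x^{j-1}+\phi(z))+\partial_{C_j}Q_i(x^j+\phi(z)).$$
Hence the whole table takes time $\sum_j\Ot(|C_j|n^{D-1})=\Ot(n^D)$. It has $\Ot(g)$ bits, so it can be read in superposition over $j$ with $\Ot(n)$ gates. Thus each $R$-test inside $\Decode$ also costs one call and $\Ot(n)$ gates.

\emph{Step 3.} A run of $\Decode$ makes $\Ot(\alpha^{-1/2})$ calls and takes time $\Ot(T_\alpha)$. Testing Eq.~\eqref{eq:violation} for one row needs $\Ot(1)$ values of $\partial_IQ_i$, one value of $\partial_{C_j}Q_i$, and $\Ot(1)$ look-ups. Since $|I|=\Ot(1)$ and $g\le n$, this takes time $\Ot(n^D/g)$. So $\Chk$ makes $\Ot(\alpha^{-1/2})$ calls and $\Ot(n^{D+1/2}/g)$ queries, in time $\Ot(T_\alpha+n^{D+1/2}/g)$. Amplification multiplies these costs by $\Ot(\sqrt g)$.

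\emph{Step 4.} Running $\Decode(g)$ and computing all $n$ rows takes time $\Ot(T_\alpha+n^D)$.

There are $\Ot(1)$ rounds, and $n^D\le n^{D+1/2}/\sqrt g$. This proves Theorem~\ref{thm:tradeoff}. \qed

\section{Lower bounds}\label{sec:lower}

Our lower bounds hold even when $\mathcal A$ is the standard oracle of a function $F:\F_2^n\to\F_2^n$ and the input is the all-ones vector $\one$. In this section, a \emph{black-box reduction} is a quantum circuit that makes $c$ calls to $F$ and $q$ queries to the coefficients of $Q$. It must output $Q(\one)$ with probability at least $2/3$ whenever $Q$ has degree at most $D$ and $F$ has agreement $\alpha$ with $Q$. We assume $2^{-n}\le\alpha\le1/2$.

\subsection{The first two terms}

\begin{theorem}\label{thm:lower1}
Every black-box reduction has $q=\Omega(n^D)$. If $c\le\alpha^{-1/2}/100$, then $q=\Omega(n^{D+1})$.
\end{theorem}

\begin{proof}
The sum of the rows of $Q(\one)$ is the parity of all the coefficients. Computing the parity of $N$ bits with bounded error takes $\Omega(N)$ quantum queries \cite{BBCMW}.

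For the first assertion, take $F=0$ and let $Q$ range over the maps all of whose monomials contain $x_1$. The agreement is at least $1/2$, and there are $\Omega(n^D)$ free coefficients.

For the second, fix any $Q$ and consider the run with the oracle $F=0$. Let $A$ be a uniformly random set of $\lceil\alpha2^n\rceil$ points. Each call in this run has expected query mass at most $2\alpha$ on $A$. By the hybrid argument \cite{BBBV}, there is a choice of $A$ for which changing the oracle to $Q\cdot\one_A$ moves the final state by at most $2c\sqrt{2\alpha}<0.03$. The new oracle has agreement $\alpha$ with $Q$. So the run with $F=0$ outputs $Q(\one)$ with probability at least $0.6$, for every $Q$. It therefore computes the parity of $\Omega(n^{D+1})$ bits.
\end{proof}

\subsection{Reductions with few calls}

\begin{theorem}\label{thm:lower2}
Every black-box reduction has $q=\Omega\big(n^{D+1/2}/(c+1)^{3D+5}\big)$.
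\end{theorem}

In particular, time $\Ot(T+n^D)$ is impossible at $T=n^D$, even for $\alpha=1/2$. The proof shows that a single wrong coefficient is hard to detect. It is an adversary argument \cite{Amb,HLS}, written in the Fourier basis of a purified random oracle as in \cite{Zha}.

\begin{proof}
Put $m=\lfloor n/D\rfloor$, $p=D+1$ and $N=m^p$. Choose $D$ disjoint groups $y^{(1)},\dots,y^{(D)}$ of $m$ variables. A tensor $K\in\F_2^{[m]^p}$ defines a map $Q_K$ with rows
$$(Q_K)_i(y)=\sum_{i_1,\dots,i_D}K(i,i_1,\dots,i_D)\,y^{(1)}_{i_1}\cdots y^{(D)}_{i_D}\qquad(i\le m),$$
and all other rows zero. We identify a position $e\in[m]^p$ with its unit tensor.

Let $K$ be uniformly random and let $F=Q_K$. In \emph{world $0$} the true map is $Q_K$, and in \emph{world $e$} it is $Q_{K+e}$. The agreement is at least $1/2$ in every world. By comparing its output with $F(\one)$, the reduction distinguishes world $0$ from each world $e$ with probability at least $2/3$. From now on, $c\ge1$ includes this extra call.

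The main ingredient is a decoder for low-rank tensors that is insensitive to any one entry. Below, $\|\cdot\|$ is the $L^2$ norm over a uniform position $e$.

\begin{claim}\label{claim:decoder}
For each $h\ge1$ there is a map $H$ from tensors to $[-1,1]^{[m]^p}$, with $H(0)\equiv1$, such that:
\begin{enumerate}[(i)]
\item If $\kappa$ and $\kappa'$ differ in one entry, then $\|H(\kappa)-H(\kappa')\|\le\gamma:=2(p+1)h^p\sqrt m/N$.
\item If $a$ has at most $q$ nonzero entries and $b$ has tensor rank at most $c$, then
$$\|H(a+b)-(-1)^b\|\le\delta:=2\Big(\frac{pc}{h+1}+\frac{(h+1)^pq}{N}\Big)^{1/2}.$$
\end{enumerate}
\end{claim}

\begin{proof}
We average a cross interpolation formula of the kind used in tensor approximation \cite{OST}. For each direction $l\in[p]$, choose a list $S_l=(S_{l,1},\dots,S_{l,h})$ of independent uniform indices in $[m]$. The \emph{signature} of an index $i$ in direction $l$ is the slice of $\kappa$ at $i$, restricted to $\prod_{l'\ne l}S_{l'}$. Let $\lambda_l(i)\in\F_2^h$ be the lexicographically first vector expressing this signature as a combination of the signatures of $S_{l,1},\dots,S_{l,h}$, or $0$ if there is none. Define
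$$\tilde\kappa(e)=\sum_{s\in[h]^p}\kappa(S_{1,s_1},\dots,S_{p,s_p})\prod_{l=1}^p\lambda_l(e_l)_{s_l},\qquad H(\kappa)_e=\Exp_S(-1)^{\tilde\kappa(e)}.$$

For (i), let $f$ be the changed position. With probability at most $(h/m)^p$, all its coordinates lie in the lists, and we bound the change in $(-1)^{\tilde\kappa}$ by $2$. With probability at most $p(h/m)^{p-1}$, exactly one coordinate $f_l$ lies outside its list. Then only $\lambda_l(f_l)$ can change. This affects a $1/m$-fraction of the positions, so the change has norm at most $2/\sqrt m$. In all other cases the entry is not read. The triangle inequality gives (i).

For (ii), let $\kappa=a+b$, choose $e$ uniformly, and let $S_l^+$ be $S_l$ with $e_l$ appended. The value $\tilde\kappa(e)$ depends only on the $(h+1)^p$ entries in $\prod_lS_l^+$. Each of these positions is uniform, so $a$ vanishes on all of them except with probability $(h+1)^pq/N$.

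In each direction, the slices of $b$ span a space of dimension at most $c$. Among any $h+1$ slices, at most $c$ lie outside the span of the others. By exchangeability, except with probability $pc/(h+1)$, the slice at $e_l$ is a combination of the slices at $S_l$ for every $l$. In that event, a linear relation among slices in direction $l$ that holds on $\prod_{l'\ne l}S_{l'}$ also holds on $\prod_{l'\ne l}S^+_{l'}$, by extending one direction at a time. When $a$ vanishes as above, $\lambda_l(e_l)$ gives such a relation. Substituting these relations for $l=1,\dots,p$ yields $\tilde\kappa(e)=b(e)$. Now (ii) follows from Jensen's inequality.
\end{proof}

Use the phase form of both oracles. Keep $K$ in uniform superposition in an extra register, viewed in the Fourier basis $|\kappa\rangle$. Initially $\kappa=0$. On a basis state of the reduction, the oracles act as follows.
\begin{itemize}
\item A query adds to $\kappa$ a tensor $a$ that is zero or a unit tensor. In world $e$, it also applies the phase $(-1)^{a(e)}$.
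\item A call, with phase $(-1)^{u\cdot F(y)}$, adds to $\kappa$ the tensor $u_{[m]}\otimes y^{(1)}\otimes\dots\otimes y^{(D)}$, of rank at most one.
\end{itemize}
Let $\Psi^0$ and $\Psi^e$ be the joint states in the respective worlds. Let $G_e$ be the diagonal operator on the extra register with entries $G_e(\kappa)=(-1)^{\kappa(e)}H(\kappa)_e$. We follow the quantity
$$\Gamma=\Exp_e\langle\Psi^0|G_e|\Psi^e\rangle.$$
At the start, $\Gamma=1$. The operators $G_e$ are contractions that commute with the final measurement, so at the end $|\Gamma|\le2\sqrt2/3<0.95$. Gates other than oracles leave $\Gamma$ unchanged.

Consider a query. By Cauchy--Schwarz, it changes $\Gamma$ by at most
$$\max_{\kappa,a}\Big(\Exp_e\big|(-1)^{a(e)}G_e(\kappa+a)-G_e(\kappa)\big|^2\Big)^{1/2}=\max_{\kappa,a}\|H(\kappa+a)-H(\kappa)\|\le\gamma.$$
In the same way, a call changes $\Gamma$ by at most the maximum of $\|G(\kappa+b')-G(\kappa)\|$, over $b'$ of rank at most one and $\kappa$ in the support of $\Psi^0$. Such a $\kappa$ equals $a+b$, where $a$ has at most $q$ nonzero entries and $b$ has rank at most $c-1$. By Claim~\ref{claim:decoder}(ii), both $G(\kappa)$ and $G(\kappa+b')$ are within $\delta$ of $(-1)^a$. So the change is at most $2\delta$.

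We conclude that $q\gamma+2c\delta\ge0.05$. Taking $h+1=2^{16}pc^3$ gives
$$2(p+1)h^p\sqrt m\,\frac qN+4c\sqrt{(h+1)^p\frac qN}\;\ge\;0.05-\frac1{64}.$$
Hence $q/N=\Omega\big(\min\{c^{-3p}m^{-1/2},\,c^{-3p-2}\}\big)$. Since $N/\sqrt m=m^{D+1/2}$ and $3p+2=3D+5$, the theorem follows.
\end{proof}

\end{document}
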